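# Global Hopf bifurcation from fronts in the Cahn–Hilliard equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goh and Scheel proved a local Hopf bifurcation theorem for triggered fronts in the Cahn–Hilliard equation. We prove a global theorem that needs no simplicity, transversality or non-resonance of eigenvalues, and we add a priori bounds that control the branches. For the Goh–Scheel plateau quench on the line, we obtain a global branch once the plateau half-length exceeds 3π/4, apart from a discrete set of lengths. For long plateaus in a channel, we obtain patterns at all but finitely many speeds in any compact interval between zero and the linear spreading speed.

## 1. Introduction and results

In a frame moving with speed $c>0$, the Cahn–Hilliard equation with a moving quench or source is

$$u_t=-\Delta(\Delta u+f(x,u))+cu_x+\Sigma(x;c).\tag{1}$$

### Known results

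Goh and Scheel [GS] consider a steady front on the line. They assume that a simple pair of eigenvalues crosses the imaginary axis transversally, with no resonant spectrum and no zero eigenvalue. They obtain a curve of small time-periodic solutions, and verify the hypotheses for a sufficiently long unstable plateau.

Goh and Hosek [GH] prove the analogue in a channel, obtaining small oblique stripes and checkerboards. They name large-amplitude patterns as a further goal.

To my knowledge these are the best results for this problem. Both are local and give no estimate of the range of speeds or frequencies that occur. Related existence results concern half-plane quenches at zero or small speed [MS] and invasion fronts without a quench [S].

Abstract global Hopf theorems [AY, EGKW, KW, BKMR] require compactness. They do not apply directly to (1), where the domain is unbounded and the essential spectrum contains $0$.

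### Setting

Let $u_*(x;c)$ be steady fronts for $c$ in an open interval $\mathcal I\subset(0,\infty)$, and put
$$g(c,x,v)=f(x,u_*+v)-f(x,u_*).$$
Fix $\kappa\ge0$. We seek $u=u_*+v(x,\tau)$ with $\tau=\omega t+\kappa y\in\mathbb T=\mathbb R/2\pi\mathbb Z$, so that

$$\omega v_\tau-cv_x+\Delta(\Delta v+g(c,x,v))=0,\qquad \Delta=\partial_x^2+\kappa^2\partial_\tau^2.\tag{2}$$

The case $\kappa=0$, $\omega>0$ is the problem of [GS]. The case $\kappa>0$, $\omega\in\mathbb R$ is the stripe problem of [GH]. Solutions are real distributional solutions in
$$Z=\{v:\langle x\rangle v\in H^2(\mathbb R;H^1(\mathbb T))\cap L^2(\mathbb R;H^{3/2}(\mathbb T))\},\qquad \langle x\rangle=\sqrt{1+x^2}.$$
They are continuous and satisfy $|v|\le C\|v\|_Z/\langle x\rangle$. We always assume:

**(H)** $g$ is measurable in $x$ and $C^1$ in $v$. For $(c,v)$ in compact sets, $g_v$ is bounded, is continuous in $(c,v)$ uniformly in $x$, and converges uniformly as $x\to\pm\infty$.

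Let $g_\pm$ be the limits of $g$, and let $a_\pm=\partial_vg_\pm(c,0)$. With $\Delta_q=\partial_x^2-q^2$, define
$$\mathcal L_q(c)=-\Delta_q(\Delta_q+g_v(c,x,0))+c\partial_x:H^2\to H^{-2},$$
$$P_a(\nu)=(\nu^2-q^2)^2+a(\nu^2-q^2)-c\nu+\lambda .$$
The Fourier mode $e^{in\tau}$ corresponds to $q=n\kappa$ and $\lambda=in\omega$.

Let $\Lambda$ be the set of $p=(c,\omega)$ such that, for every $n\ge1$, the polynomials $P_{a_\pm}$ have no imaginary roots and equally many roots in the right half-plane. This says that no harmonic lies in the essential spectrum, as is also assumed in [GS, GH]. If $a_\pm<0$, it is no restriction.

A point $p\in\Lambda$ is a *center* if $in\omega$ is an eigenvalue of $\mathcal L_{n\kappa}(c)$ for some $n\ge1$. It is *nondegenerate* if $(v''+g_v(c,x,0)v)'=cv$ has no nonzero $L^2$ solution.

The *crossing number* $w(p)$ of an isolated center is the net number of eigenvalues of $\mathcal L_\kappa$, with algebraic multiplicity, that enter the right half-plane through $i\omega$ as the speed decreases through $c$.

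For open $\Omega\subset\Lambda$, let $\mathcal S$ be the closure in $\Omega\times Z$ of the set of solutions with $v_\tau\ne0$. A *branch* is a connected component of $\mathcal S$. Unless stated otherwise, $\Omega=\Lambda$.

### New results

**Theorem 1.** *Let $p_*\in\Omega$ be an isolated nondegenerate center with $w(p_*)\ne0$. Then $(p_*,0)$ lies on a branch $\mathcal C$, and at least one of the following holds.*

- (A) $\|v\|_2+\|v\|_\infty$ *is unbounded on* $\mathcal C$.
- (B) *The parameters on $\mathcal C$ lie in no compact subset of $\Omega$.*
- (C) $\mathcal C$ *contains a $\tau$-independent solution other than* $(p_*,0)$.

*If (A) and (B) fail, then $\mathcal C$ is compact. If, in addition, all its $\tau$-independent points are of the form $(p_j,0)$ with $p_j$ an isolated nondegenerate center, then*
$$\sum_j\varepsilon_jw(p_j)=0,\tag{3}$$
*where $\varepsilon_j=\pm1$ is the Leray–Schauder index of the steady front.*

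*If $g$ is odd in $v$, the same holds in the antiperiodic class $v(x,\tau+\pi)=-v(x,\tau)$. There only odd $n$ count, nondegeneracy is not needed, and $\varepsilon_j=1$.*

The spectral hypotheses of [GS] and [GH] give an isolated nondegenerate center with $w=\pm1$. So Theorem 1 continues the branch of [GS] and the stripe branch of [GH] globally.

The next theorem uses a dissipativity condition.

**(D)** There are $r>1$ and $\epsilon_0,C_0,R>0$, locally uniform in $c$, such that
$$gv\le-\epsilon_0(v^2+|v|^{r+1})+C_0v^2\mathbf 1_{|x|\le R},\qquad |g|\le C_0(|v|+|v|^r).$$

For example, (D) holds for $f=u-u^3$ with a source if $|u_*(\pm\infty)|>2/\sqrt3$.

**Theorem 2.** *Under (D), alternative (A) implies (B). Suppose also that $g$ is odd and independent of $c\in(0,\infty)$. Work in the antiperiodic class and put $\beta=\sup g/v$.*

1. *There is $c_{\max}$ such that every nonzero solution, with minimal $\tau$-period $2\pi/k$, satisfies*
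$$c\le c_{\max},\qquad k|\omega|\le c\sqrt\beta,\qquad k\kappa<\sqrt\beta.\tag{4}$$
*Hence a noncompact branch has $\inf\omega=0$ if $\kappa=0$, and $\inf c=0$ if $\kappa>0$.*
2. *Let $\kappa>0$ and let all centers be isolated. If $c_0$ is not the speed of a center and $\mathcal L_\kappa(c_0)$ has an unstable eigenvalue, then there is a nonzero solution with speed $c_0$. It lies on a branch that bifurcates at a larger speed.*

Finally, consider the plateau quench
$$u_*=0,\qquad \Sigma=0,\qquad f=\chi(x)u+h(u),\qquad \chi=\begin{cases}1,&|x|\le\ell,\\-1,&|x|>\ell.\end{cases}$$
Here $h=-u^3$, or $h=\gamma u^3-u^5$ as in [GS], with $\gamma<2$. Then (D) holds. We call $h$ *defocusing* if $h=-u^3$ or $\gamma\le0$; in that case $\beta=1$.

For $0\le\kappa\le1/\sqrt2$, put $\alpha=1-2\kappa^2$ and $\eta=\big((\sqrt{\alpha^2+6}-\alpha)/24\big)^{1/2}$. The linear spreading speed and frequency are
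$$c_{\rm lin}(\kappa)=4\eta(8\eta^2+\alpha),\qquad \omega_{\rm lin}(\kappa)=8\eta(3\eta^2+\alpha/2)^{3/2}.$$
In particular, $c_{\rm lin}(0)\approx1.622$, $\omega_{\rm lin}(0)\approx1.242$ and $c_{\rm lin}(1/3)\approx1.503$.

**Theorem 3.** *For the plateau quench, all centers are isolated, for every $\ell>0$ and $\kappa\geq0$. The following hold in the antiperiodic class.*

(a) *Let $\kappa=0$, $\ell>3\pi/4$ and $\cos2\ell\ne0$. The branch of some center $(c_*,\omega_*)$ attains every frequency in $(0,\omega_*]$. The frequencies of centers accumulate only at $0$.*

(b) *Let $\kappa=0$ and $0<\epsilon<1/2$. For all large $\ell$, whenever $i\omega_*$ is an eigenvalue of $\mathcal L_0(c_*)$ with $\omega_*>\epsilon$, its branch attains every frequency in $(\epsilon,\omega_*]$. Some of these centers tend to $(c_{\rm lin}(0),\omega_{\rm lin}(0))$ as $\ell\to\infty$. Thus nonzero solutions exist for all but finitely many $\omega\in[\epsilon,\omega_{\rm lin}(0)-\epsilon]$. For defocusing $h$, the branches of the latter centers reach the curve $\omega=\max(\epsilon,c/3)$, and above that curve their nonzero solutions have minimal period $2\pi/\omega$.*

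(c) *Let $0<\kappa\le1/\sqrt2$ and $0<c_1<c_2<c_{\rm lin}(\kappa)$. For all large $\ell$, nonzero solutions exist at all but finitely many speeds in $[c_1,c_2]$.*

(d) *Let $\kappa=1/3$ and let $h$ be defocusing. Every nonzero solution with $1.4\le c\le2$ has $\omega\ne0$. Thus, for all large $\ell$, nonstationary time-periodic stripes exist at all but finitely many speeds in $[1.4,1.5]$.*

The parameter ranges in (b)–(d) do not depend on $\ell$.

**Scope.** Branches are connected sets and need not be curves. As usual in global Hopf theory, $2\pi/\omega$ need not be the minimal period, except where (4) forces this. Part (c) allows $\omega=0$, that is, transversely modulated patterns that are steady in the moving frame. We do not prove existence at every speed on the line, and we do not treat stability or checkerboards.

## 2. Proof of Theorem 1

### The abstract theorem

We use the following standard consequence of the $S^1$-degree [EGKW, KW]; see also [BKMR, §2], where the antiperiodic reduction is used too.

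> Let $X$ be a Hilbert space with an orthogonal $S^1$-action and isotypic components $X_0,X_1,\dots$. Let $\Omega\subset\mathbb R^2$ be open. Let $\Phi:\Omega\times X\to X$ be equivariant, and completely continuous over compact subsets of $\Omega$. Assume $\Phi(p,v)=T(p)v+o(\|v\|)$ locally uniformly in $p$, with $T$ norm-continuous.
>
> Call $p$ *admissible* if it is an isolated point of noninvertibility of $I-T$ and $I-T(p)$ is invertible on $X_0$. Let $\varepsilon(p)$ be the Leray–Schauder sign on $X_0$, and let $W(p)$ be the winding number of $(I-T)|_{X_1}$ around $p$.
>
> If $W(p)\ne0$, then $(p,0)$ lies in the closure of the set of fixed points outside $X_0$. If a compact component of this closure meets $\Omega\times X_0$ only at points $(p_j,0)$ with $p_j$ admissible, then $\sum\varepsilon(p_j)W(p_j)=0$.

### A compact formulation

For a polynomial $\Pi$ of degree at most $d$, let $J(\Pi)\subset\mathbb C^d$ be the space of jets $(\phi,\dots,\phi^{(d-1)})(0)$ of solutions of $\Pi(\partial)\phi=0$. The next lemma is a form of the Vandermonde argument in [GS, §4].

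**Lemma 4.** *If $\Pi_1,\Pi_2$ are coprime and their degrees sum to $d$, then $J(\Pi_1)\oplus J(\Pi_2)=\mathbb C^d$.*

*Proof.* The kernel of $(\Pi_1\Pi_2)(\partial)$ is the direct sum of the two kernels, and the jet map is an isomorphism on it. ∎

Put $Q=P_{-1}$ and $s=\xi^2+q^2$. In Fourier variables $(\xi,n)$, equation (2) is
$$\hat g=S\hat v,\qquad S=s+\frac{\lambda-ic\xi}{s}.\tag{5}$$
Equivalently, $v=G(g+v)$, where $G$ has symbol
$$G_n(\xi)=\frac1{1+S}=\frac{s}{Q(i\xi)}=\frac{s}{s^2+s+\lambda-ic\xi}.$$
The zero mode $G_0=\xi/(\xi^3+\xi-ic)$ is smooth. Thus the essential spectrum at the origin causes no singularity.

For $n\ne0$ we have $|Q(i\xi)|\gtrsim s^2+|n|$, locally uniformly in $(c,\omega)$. This is immediate for $\kappa>0$. For $\kappa=0$, treat the cases $|c\xi|\le|n\omega|/2$ and $|c\xi|>|n\omega|/2$ separately. It follows that
$$|G_n|+|\partial_\xi G_n|\le C(1+\xi^2+|n|^{1/2})^{-1},\tag{6}$$
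and the same bound holds after differentiating in $c$ or $\omega$.

Let $Y=\{z:\langle x\rangle z\in L^2(\mathbb R;H^1(\mathbb T))\}$, and let $Y^\circ,Z^\circ$ denote the spaces without the weight. By (6), $G:Y\to Z$ and $G:Y^\circ\to Z^\circ$ are bounded and norm-continuous in $p$.

Set $b(x)=a_\pm$ for $\pm x>0$, and $M=I-(1+b)G$.

**Lemma 5.** *The set $\Lambda$ is open, and $M$ is invertible on $Y$ for $p\in\Lambda$.*

*Proof.* For large $|n|$, (6) gives $\|(1+b)G_n\|\le1/2$. It also shows that $P_a$ then has no imaginary root for any $a$ between $a_-$ and $a_+$. So locally only finitely many $n$ matter, and $\Lambda$ is open.

For the remaining $n\ne0$, we have $M_n=P_{b(x)}(\partial)Q(\partial)^{-1}$, where
$$P_{b(x)}(\partial)\phi=\Delta_q^2\phi+b(x)\Delta_q\phi-c\phi'+\lambda\phi .$$
The jets at $0$ of solutions decaying at $-\infty$ form $J(\Pi_1)$, where $\Pi_1$ is the factor of $P_{a_-}$ with roots in the right half-plane. Those decaying at $+\infty$ form $J(\Pi_2)$, where $\Pi_2$ is the factor of $P_{a_+}$ with roots in the left half-plane.

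By Lemma 4 these spaces are complementary, so the equation has an exponential dichotomy on $\mathbb R$. Therefore $P_b(\partial):H^4\to L^2$ is invertible, with or without the weight.

For $n=0$, apply the same argument to $\nu^3+a\nu-c$. This cubic has no imaginary roots for any real $a$, so its root count is independent of $a$. ∎

With $N=g-bv$ and $K=GM^{-1}$, equation (2) becomes
$$v=\Phi(p,v):=K(p)N(c,\cdot,v).$$
The chain rule gives
$$\|N(x,\cdot)\|_{H^1(\mathbb T)}\le\Big(\sup_{|z|\le\|v(x,\cdot)\|_\infty}|g_v(c,x,z)-b(x)|\Big)\|v(x,\cdot)\|_{H^1(\mathbb T)}.\tag{7}$$
On bounded subsets of $Z$, the supremum tends to zero uniformly as $|x|\to\infty$. On bounded $x$-intervals, $Z$ embeds compactly in $L^2_xH^1_\tau\cap C^0$. Hence $N:Z\to Y$ is completely continuous, and so is $\Phi$.

By (H), $\Phi=Tv+o(\|v\|_Z)$, where $T=K(g_v(c,x,0)-b)$. Invertibility of $I-T$ on the zero mode is exactly nondegeneracy. On mode $n\ge1$,
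$$I-T=(I-G_n(1+b))^{-1}Q(\partial)^{-1}(\lambda-\mathcal L_q).$$
The first two factors are invertible and holomorphic in $\lambda$ near $in\omega$. Generalized eigenfunctions decay exponentially, so the weight does not affect multiplicities. By the operator argument principle [GoS], $W=w$ up to one fixed orientation sign.

### No loss of compactness at infinity

**Lemma 6.** *Solutions with parameters in a compact subset of $\Lambda$ and with $\|v\|_2+\|v\|_\infty$ bounded form a relatively compact subset of $Z$.*

*Proof.* By (6) and interpolation,
$$\|v\|_{Z^\circ}\le C\|v\|_{Y^\circ}\le\tfrac12\|v\|_{Z^\circ}+C'\|v\|_2 .$$
So the family is bounded in $Z^\circ$.

Suppose it does not tend to zero uniformly as $|x|\to\infty$. Then a sequence of translates converges weakly in $Z^\circ$, and locally uniformly, to a nonzero solution $v$ of (2) with nonlinearity $g_+$ or $g_-$. Since $g_\pm$ does not depend on $x$, (5) gives
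$$0=\iint g_\pm(c,v)(\omega v_\tau-cv_x)=\sum_n\int\frac{(n\omega-c\xi)^2}{s}|\hat v|^2\,d\xi .$$
Thus $v=0$, a contradiction.

Now (7) gives, for some large $R_1$,
$$\|v\|_Z\le C\|N\|_Y\le C\langle R_1\rangle\|v\|_{Y^\circ}+\tfrac12\|v\|_Z .$$
So the family is bounded in $Z$, and complete continuity of $\Phi$ finishes the proof. ∎

If (A) and (B) fail, Lemma 6 makes $\mathcal C$ compact, and the abstract theorem gives (3). If (C) also failed, (3) would say $w(p_*)=0$. In the antiperiodic class $X_0=\{0\}$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

**Norm bounds.** Write $\mathbf 1=\mathbf 1_{|x|\le R}$ and $\nabla=(\partial_x,\kappa\partial_\tau)$. Pairing (5) with $v$ gives $\|\nabla v\|_2^2=\iint gv$. Hence
$$\|\nabla v\|_2^2+\epsilon_0\|v\|_2^2+\epsilon_0\|v\|_{r+1}^{r+1}\le C_0\|\mathbf 1v\|_2^2.\tag{8}$$
Since $r>1$, Hölder's inequality bounds every term in (8).

If $\kappa>0$, Sobolev embedding bounds $g$ in $L^2$. Since $|G_n|\le(1+s)^{-1}$, the function $v$ is bounded in $H^2(\mathbb R\times\mathbb T)\subset L^\infty$. This bound depends only on $\kappa$ and the constants in (D).

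If $\kappa=0$, put
$$\theta=v_{xx}+g,\qquad E(\tau)=\int\Big(\tfrac12v_x^2-\int_0^vg(c,x,z)\,dz\Big)dx .$$
Equation (2) gives $\theta\in L^2_\tau H^2_x$ and
$$\omega E'=\int(cv\theta_x-\theta_x^2)\,dx\le\frac{c^2}4\int v^2dx .$$
The mean of $E$ is bounded by (8), so $\sup E\le C(1+c^2/\omega)$. By (D), $E\ge C^{-1}\|v(\cdot,\tau)\|_{H^1}^2-C$. This bounds $\|v\|_\infty$ on compact parameter sets. So (A) implies (B).

**Frequency bound.** Let $v\ne0$ be antiperiodic with minimal period $2\pi/k$. Then $k$ is odd, and all modes of $v$ have $|n|\ge k$. We have
$$k^2\kappa^2\|v\|_2^2<\|\nabla v\|_2^2\le\beta\|v\|_2^2 .$$

Put $z=s^{-1/2}\hat v$. Then $nz\in L^2$, because $s^{-1/2}G_n$ is bounded uniformly for $n\neq0$. The identity $\iint gv_\tau=0$ reads
$$\sum_n\int n(n\omega-c\xi)|z|^2d\xi=0 .$$
Therefore $k|\omega|\|z\|_2\le c\|v\|_2$. Also
$$\|v\|_2^2\le\|z\|_2\|\nabla v\|_2\le\sqrt\beta\,\|z\|_2\|v\|_2 .$$
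Together these give $k|\omega|\le c\sqrt\beta$.

**Speed bound.** For $\operatorname{Re}\lambda\ge0$, multiply the bounds $|G_n|\le(1+s)^{-1}$ and $|G_n|\le s/|\operatorname{Im}\lambda-c\xi|$. This gives $|G_n|\le|\operatorname{Im}\lambda-c\xi|^{-1/2}$. Estimating by the Hilbert–Schmidt norm,
$$\|\mathbf 1G_n\|_{2\to2}^2\le C\int\frac{d\xi}{(1+\xi^2)|\operatorname{Im}\lambda-c\xi|^{1/2}}\le Cc^{-1/2}.\tag{9}$$

If $\kappa>0$, the uniform $L^\infty$ bound and (8) give
$$\|\mathbf 1v\|_2\le Cc^{-1/4}\|v\|_2\le C'c^{-1/4}\|\mathbf 1v\|_2 .$$
So $v=0$ for large $c$.

If $\kappa=0$, write
$$G_n=\int_0^\infty\xi^2e^{-t(\xi^4+\xi^2)}e^{it(c\xi-n\omega)}dt .$$
The last factor is a translation, and
$$\|\xi^2e^{-t(\xi^4+\xi^2)}\|_{L^2_\xi}\le C\min(t^{-5/8},t^{-5/4})$$
is integrable in $t$. Hence $G^*\mathbf 1$ is bounded on $L^\infty$, uniformly in $(c,\omega)$.

By (9) and Riesz–Thorin, the norms of $G^*\mathbf 1$ on $L^2$ and $L^{r+1}$ tend to zero as $c\to\infty$, uniformly in $\omega$. Thus, by (8),
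$$\|\mathbf 1v\|_2^2=\langle g+v,G^*\mathbf 1v\rangle\le o(1)\big(\|v\|_2^2+\|v\|_{r+1}^{r+1}\big)\le o(1)\|\mathbf 1v\|_2^2 .$$
Again $v=0$ for large $c$. With Lemma 6, this proves part 1.

**Linear bounds.** The same estimates apply to eigenfunctions of $\mathcal L_q$ with $\operatorname{Re}\lambda\ge0$ and $(\lambda,q)\ne(0,0)$. Put $\beta_0=\sup g_v(x,0)$.

- There are no such eigenvalues for large $c$, by (9) and $\epsilon_0\|v\|_2^2\le C_0\|\mathbf 1v\|_2^2$.
- An imaginary eigenvalue satisfies $|\lambda|\le c\sqrt{\beta_0}$ and $q<\sqrt{\beta_0}$.
- The eigenvalues are bounded locally uniformly in $c$, because $\sup_\xi|G_n|\to0$ as $|\lambda|\to\infty$.

**Part 2.** By these bounds and the analytic Fredholm theorem, the number $U(c)$ of unstable eigenvalues of $\mathcal L_\kappa(c)$ is finite. It vanishes for large $c$ and changes only at speeds of centers. There are finitely many centers $p_j$ with speed above $c_0$, and
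$$\sum_j w(p_j)=U(c_0)>0 .$$

Take $\Omega=(c_0,\infty)\times\mathbb R$. By (3), the branch of some $p_j$ is noncompact. By (4) and Lemma 6, it has a limit point with speed $c_0$. This limit is nonzero, since $c_0$ is not the speed of a center. ∎

## 4. The spectrum of the plateau

### The Evans function

Put $L=2\ell$ and $P=P_1$. For $\operatorname{Re}\lambda\ge0$ with $(\lambda,q)\ne(0,0)$, factor $Q=Q^uQ^s$ into monic quadratics with roots in the right and left half-planes. The polynomials $P$ and $Q$ are coprime unless $\lambda=\pm cq$.

We have
$$\lambda-\mathcal L_q=Q(\partial)(I-G(1+\chi)),\qquad P_{\chi(x)}(\partial)=(I-(1+\chi)G)Q(\partial).$$
So these two families have the same eigenvalues and multiplicities. By [AGJ], these are the zeros, with multiplicity, of the Evans function
$$\mathcal E(\lambda,c)=(e^{LA}J^u)\wedge J^s .$$
Here $A$ is the companion matrix of $P$. The nonzero bivectors $J^{u},J^s$ represent $J(Q^{u}),J(Q^s)$, and we choose them polynomial in the coefficients of $Q^u,Q^s$.

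Let $\nu_1,\dots,\nu_4$ be the roots of $P$, and put $e_j=(1,\nu_j,\nu_j^2,\nu_j^3)$. For $I=\{i,j\}$ put $e_I=e_i\wedge e_j$ and $\nu_I=\nu_i+\nu_j$. Expanding $J^u$ in the $e_I$ gives
$$\mathcal E\prod_{i<j}(\nu_j-\nu_i)=\sum_{|I|=2}C_Ie^{L\nu_I},\qquad C_I=\pm(J^u\wedge e_{I^c})(e_I\wedge J^s).\tag{10}$$
By Lemma 4, $C_I\ne0$ whenever $P,Q$ are coprime and $e_I,e_{I^c}\ne0$.

Write the roots as $m\pm i\delta$ and $-m\pm\rho$, and put $\alpha=1-2q^2-2\delta^2$. Comparing coefficients gives
$$c=4m^3+2\alpha m,\qquad \lambda=3m^4+(\alpha+4\delta^2)m^2+\tfrac{1-\alpha^2}4,\qquad \rho^2=-2m^2-\alpha-\delta^2.\tag{11}$$
If $\delta$ is real and $m=-\eta+i\zeta$ is not real, the cubic in (11) has roots $m,\bar m,2\eta$. Then $\eta>0$, and
$$\begin{gathered}\zeta^2=3\eta^2+\alpha/2,\qquad c=4\eta(8\eta^2+\alpha),\qquad \rho^2=(2\eta+i\zeta)^2+\zeta^2-\delta^2,\\ \operatorname{Re}\lambda=\tfrac14-2\alpha\delta^2-(2\alpha+8\delta^2)\eta^2-24\eta^4.\end{gathered}\tag{12}$$
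In particular, $|\operatorname{Re}\rho|-2\eta$ has the sign of $\zeta^2-\delta^2$. So $m\pm i\delta$ are the middle two roots, ordered by real part, exactly when $\zeta^2\ge\delta^2$. They are strictly between the other two when $\zeta^2>\delta^2$.

### Centers are isolated

We use Ax's theorem [Ax]: if $y_1,\dots,y_d\in t\mathbb C[[t]]$, $d\geq1$, are linearly independent over $\mathbb Q$, then $\mathbb C(y_1,\dots,y_d,e^{y_1},\dots,e^{y_d})$ has transcendence degree at least $d+1$.

**Lemma 7.** *Fix $\ell>0$ and $q\ge0$. The function $\mathcal E(i\omega,c)$ does not vanish on any nonconstant real-analytic arc with $c>0$ (and $\omega>0$ if $q=0$).*

*Proof.* Suppose there is such an arc. By (11) and (12) with $\delta=0$, the polynomial $P$ has a double root at only finitely many real $(c,\omega)$. Pass to a subarc on which the $\nu_j$ are distinct and analytic. There $\sum C_Ie^{L\nu_I}=0$, with every $C_I\ne0$.

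The germs $\nu_j$, $C_I$ and their complex conjugates are algebraic over the field $\mathbb K=\mathbb C(c,\omega)$ of germs along the arc.

*Case 1: $\mathbb K$ has transcendence degree one.* Choose a $\mathbb Z$-basis $y_i$ of the group generated by the germs $L(\nu_I-\nu_I(0))$. By Ax's theorem, the $e^{y_i}$ are algebraically independent over $\mathbb K$. Hence every $\nu_I$ differs by a constant from another one.

The six sums $\nu_I$ are $\pm\sigma_1,\pm\sigma_2,\pm\sigma_3$, where $\sigma_j=\nu_j+\nu_4$. So all nonconstant $\sigma_j$ have the form $\pm\sigma+\text{const}$ for a single germ $\sigma$. But
$$\sigma_1^2+\sigma_2^2+\sigma_3^2=\sum_j\nu_j^2=-2(1-2q^2)$$
is constant. Therefore all $\sigma_j$ are constant, and so are $c$ and $\omega$. This is a contradiction.

*Case 2: $c$ and $\omega$ are algebraically independent.* The $\bar\nu_j$ are the roots of $P$ with $\lambda$ replaced by $-\lambda$. For large $c$, the three branch values in $\lambda$ of the roots of $P$ are asymptotic to $3(c/4)^{4/3}$ times the cube roots of unity. For generic $c$ they are therefore distinct, and disjoint from their negatives.

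The monodromies about these values are transpositions generating a transitive group on the $\nu_j$, hence all of $S_4$, and they fix the $\bar\nu_j$. The same holds with the roles reversed. So the joint Galois group is $S_4\times S_4$.

Applying transpositions to a rational linear relation shows that $\nu_1,\nu_2,\nu_3,\bar\nu_1,\bar\nu_2,\bar\nu_3$ are linearly independent over $\mathbb Q$ modulo constants. By Ax's theorem, these six germs and the exponentials $e^{L\nu_j},e^{L\bar\nu_j}$ generate a field of transcendence degree at least $7$.

On the other hand, (10) is a nontrivial algebraic relation among $e^{L\nu_1},e^{L\nu_2},e^{L\nu_3}$ over the algebraic closure of $\mathbb K$. Its conjugate is such a relation among the other three exponentials. So the degree is at most $2+2+2=6$, a contradiction. ∎

A nonisolated zero would give an arc of zeros by the analytic curve selection lemma. Since locally only finitely many modes matter, all centers are isolated.

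### Long plateaus

The following is an explicit version of the accumulation of eigenvalues on the absolute spectrum [SS, GS].

Call a solution of (11) *regular* if $\delta$ is real, $m$ and $\lambda$ are not real, $\alpha\ge0$, $\zeta^2>\delta^2$ and $\operatorname{Re}\lambda\ge0$. Near such a point, $m$ and $\lambda$ are analytic functions of $(\delta,c)$. By (12),
$$\operatorname{Re}\partial_c\lambda<0 .$$

Label $\nu_{2,3}=m\pm i\delta$, and let $\nu_1$ be the root with largest real part. Dividing the right side of (10) by $e^{L(\nu_1+\nu_3)}$ gives
$$F_L(\delta,c)=C_{12}e^{2iL\delta}+C_{13}+O(e^{-\epsilon_1L}),\qquad C_{12}C_{13}\ne0,\tag{13}$$
for some $\epsilon_1>0$. This holds, with derivatives, on a fixed complex neighborhood. Eigenvalues give zeros of $F_L$, and zeros with $\delta\ne0$ give eigenvalues.

**Lemma 8.** *Let $0\le q\le1/\sqrt2$. For large $L$ there is an eigenvalue of $\mathcal L_q(c)$, locally continuous in $c$, that converges to $\lambda(0,c)$. The convergence is uniform near each compact subset of $(0,c_{\rm lin}(q)]$. The real part of the limit has the sign of $c_{\rm lin}(q)-c$.*

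*Proof.* Take $\delta=0$. Then $\alpha\ge0$, so the cubic in (11) has a root with $\zeta>0$. Formula (12) gives the sign of $\operatorname{Re}\lambda$, and (11) gives $\operatorname{Im}\lambda=8\eta\zeta^3$. So the point is regular for $c\le c_{\rm lin}(q)$.

At $\delta=0$ the left side of (10) vanishes for every $L$. Hence $C_{13}=-C_{12}$ there, and
$$F_L(z/L,c)\to C_{12}(0,c)(e^{2iz}-1)$$
locally uniformly. The simple zero $z=\pi$ persists and gives the eigenvalue. ∎

**Lemma 9.** *Let $\kappa=0$ and $\epsilon>0$. For large $L$, we have $w(c,\omega)>0$ whenever $\omega\ge\epsilon$ and $i\omega$ is an eigenvalue of $\mathcal L_0(c)$.*

*Proof.* We first show $c<13$. Suppose $c\ge13$ and $P_\chi(\partial)\phi=0$ with $\phi\in H^4$. For $0<\eta\le1$,
$$\operatorname{Re}Q(i\xi-\eta)\ge c\eta-8\eta^4-\eta^2>0 .$$
So the roots of $Q^s$ have real part below $-1$, and $z=e^x\phi\in H^4$. Since $|\chi|=1$, with $\nu=i\xi-1$ we get
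$$\|(\nu^4-c\nu+i\omega)\hat z\|_2=\|\nu^2\hat z\|_2 .$$
But $\operatorname{Re}(\nu^4-c\nu)=\xi^4-6\xi^2+1+c>1+\xi^2=|\nu|^2$. Hence $\phi=0$.

Thus the points in question lie in the compact set $\epsilon\le\omega\le c\le13$. Take a convergent sequence of them with $L\to\infty$, and order the limiting roots by decreasing real part.

Suppose $\operatorname{Re}\nu_2>\operatorname{Re}\nu_3$. By Lemma 4, $e^{LA}J(Q^u)$ then converges to $J((\nu-\nu_1)(\nu-\nu_2))$, which is transverse to $J(Q^s)$. This contradicts $\mathcal E=0$.

So $\nu_{2,3}=m\pm i\delta$ with $\delta$ real. Since $\lambda$ is not real, neither is $m$. Using $2\delta^2=1-\alpha$ in (12) gives
$$(\alpha-\tfrac12)^2=(4-2\alpha)\eta^2+24\eta^4>9\eta^4,\qquad 0\le\zeta^2-\delta^2=3\eta^2+\alpha-\tfrac12 .$$
Hence $\alpha>1/2$, and the limit point is regular.

At a zero of (13) we have $|\partial_\delta F_L|\asymp L$ and $\partial_cF_L=O(1)$. So nearby eigenvalues lie on a curve $\lambda(\delta(c),c)$ with $\delta'=O(1/L)$. For large $L$ its real part is strictly decreasing in $c$, which gives $w>0$. ∎

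### Zero eigenvalues on the line

For $q=0$ and $c>0$, the function $\mathcal E$ extends analytically to $\lambda=0$. There $Q^u=\nu(\nu-\mu)$, where $\mu>1$ and $\mu^3-\mu=c$.

**Lemma 10.** *If $L\ge3$, then $\mathcal E(0,\cdot)$ has at most one positive zero, and that zero is simple.*

*Proof.* Let $\Pi(\nu)=\nu^3+\nu-c$. The space $J(Q^u)$ is spanned by the jets of $1$ and $e^{\mu x}$. So $\mathcal E(0,c)$ is a nonvanishing multiple of $(Q^s(\partial)\psi)(L)$, where $\Pi(\partial)\psi=0$ and $\psi$ has initial jet $(1,\mu,\mu^2)$.

At a root of $\Pi$ we have $Q^s(\nu)=2\nu/(\mu-\nu)$. By Lagrange interpolation, $\mathcal E(0,c)$ is a nonvanishing multiple of
$$\sum_{\Pi(\nu)=0}\frac{\nu e^{L\nu}}{(\mu-\nu)^2\,\Pi'(\nu)} .$$

Write $c=t^3+t$ with $t>0$. The roots of $\Pi$ are $t$, $\nu=-t/2+iz$ and $\bar\nu$, where $z=\sqrt{1+3t^2/4}$. We have
$$|\nu|^2=1+t^2,\qquad |\nu-t|^2=1+3t^2,\qquad |\mu-\nu|^2=\frac{2\mu}{\mu-t}.$$
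So the sum is a positive multiple of $B+\cos\Theta$, where
$$B=\frac{2t\mu z\,e^{3Lt/2}}{(\mu-t)^3\sqrt{(1+t^2)(1+3t^2)}},\qquad \Theta=Lz+\arg\frac{\nu}{\nu-t}+2\arctan\frac z{\mu+t/2}-\frac\pi2 .$$

From $\mu^3-t^3=\mu+t$ we get $\mu^2-t^2\ge1$. Therefore
$$0<\mu'\le\frac{1+3t^2}{2+3t^2}\le\min\big(1,\tfrac12+\tfrac34t^2\big).$$
Write $B=2te^{\sigma(t)}$. Then $\sigma(0)=0$ and $\sigma'\ge\frac32L-\frac12-\frac{\sqrt3}2\ge L$. Hence $B'\ge2(1+Lt)^2$.

The derivatives of the three nonconstant terms of $\Theta$ are bounded in absolute value by
$$\tfrac34Lt,\qquad \frac1{z(1+t^2)(1+3t^2)}\le1,\qquad \frac{z'}z+\frac{\mu'+1/2}{\mu+t/2}\le1+\tfrac34t+\tfrac34t^2 .$$
Thus $|\Theta'|\le2+\frac34t(L+1+t)<B'$ for $t>0$. So $B+\cos\Theta$ has positive derivative. ∎

## 5. Proof of Theorem 3

### Part (a)

Let $U(c)$ count the unstable eigenvalues of $\mathcal L_0(c)$. Put $V=1+\chi$ and
$$\mathcal T(\lambda,c)=V^{1/2}GV^{1/2}.$$
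Nonzero eigenvalues are the points where $I-\mathcal T$ is not invertible. By dominated convergence, $\mathcal T$ is continuous in Hilbert–Schmidt norm on $\{\operatorname{Re}\lambda\ge0,\ c\ge0\}$.

The operator $\mathcal T(0,0)$ is the Birman–Schwinger operator of the square well $-\partial_x^2-\chi$. This well has a zero eigenvalue exactly when $\tan\ell=\pm1$, and it has at least two negative eigenvalues when $\ell>3\pi/4$.

Under our assumptions, $I-\mathcal T(0,0)$ is therefore invertible. Imaginary eigenvalues satisfy $|\lambda|\le c$, so there are none for small $c$.

For $\lambda\geq0$, the self-adjoint operator $\mathcal T(\lambda,0)$ starts with at least two eigenvalues above $1$ and tends to zero as $\lambda\to\infty$. So $\mathcal L_0(0)$ has at least two positive eigenvalues. They persist under perturbation, and $U(c)\ge2$ for small $c$. For large $c$, $U(c)=0$.

By Lemma 7 and curve selection, applied also at $\omega=0$, the function $\mathcal E(i\omega,c)$ has only finitely many zeros $p_j=(c_j,\omega_j)$ with $\omega_j>0$. All centers have the form $(c_j,\omega_j/n)$. The point $p_j$ and its conjugate contribute $2w(p_j)$ to the change in $U$.

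The only other possible change occurs at the simple zero $c_0$ of Lemma 10. Near it, the zero set of $\mathcal E$ has the form
$$c-c_0=\gamma_0\lambda^d(1+O(\lambda)),\qquad \gamma_0\in\mathbb R\setminus\{0\}.$$
For $c\ne c_0$, these $d$ roots are symmetric under conjugation, are not imaginary, and asymptotically form a regular polygon. The numbers in the right half-plane on the two sides of $c_0$ are $(d\pm1)/2$ if $d$ is odd. They are $d/2$ and $d/2\pm1$ if $d$ is even. In both cases the change is one.

Consequently
$$2\sum_j w(p_j)\ge2-1>0 .$$
By (3), some branch is noncompact. By Theorem 2 it has $\inf\omega=0$, and connectedness gives (a).

### Parts (b) and (c)

For (b), take $\Omega=\{\omega>\epsilon\}$. By Lemma 9, all crossing numbers in $\Omega$ are nonnegative and $w(c_*,\omega_*)>0$. So (3) is impossible, and the branch is noncompact. By (4) it has $\inf\omega=\epsilon$. Only finitely many centers have $\omega\geq\epsilon$.

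Lemma 8 and the intermediate value theorem give centers converging to $(c_{\rm lin}(0),\omega_{\rm lin}(0))$.

For the last assertion of (b), repeat the argument with $\Omega=\{\omega>\max(\epsilon,c/3)\}$. In this set (4) gives $k<3$, and $k$ is odd, so $k=1$.

For (c), Lemma 8 shows that $\mathcal L_\kappa(c)$ is unstable throughout $[c_1,c_2]$ when $\ell$ is large. Only finitely many centers have $c\ge c_1$. Now apply part 2 of Theorem 2.

### Part (d)

We use a weighted multiplier, in the spirit of Popov's stability criterion. Let $v$ be an antiperiodic solution with $\omega=0$, $\kappa=1/3$ and $1.4\le c\le2$. Its modes have $|q|=1/3$ or $|q|\ge1$.

Conjugation by $e^{\eta x}$ changes the symbol (5) to
$$S_\eta=q^2-\nu^2-\frac{c\nu}{q^2-\nu^2},\qquad \nu=i\xi-\eta .$$
Put $d=q^2-\eta^2$. For $0\le\eta\le1/9$,
$$\operatorname{Re}S_\eta=d+\xi^2+\frac{c\eta(d-\xi^2)}{(d+\xi^2)^2+4\eta^2\xi^2}\ge d+\xi^2-\tfrac12 ,$$
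because the denominator is at least $4q^2\xi^2$. So, on antiperiodic functions, $G$ maps $L^2$ to $H^2$ also with the weight $1+e^{x/9}$.

For large $x$ we have $g+v=(h(v)/v)v$, with a small coefficient. Splitting off this tail in $v=G(g+v)$ and summing a Neumann series gives $z:=e^{x/9}v\in H^2(\mathbb R\times\mathbb T)$.

Fix $\eta=1/9$, and pair the equation
$$S_\eta z=\chi z+e^{\eta x}h(v)$$
with $z-\frac75z_x$. The left side has symbol
$$\operatorname{Re}\big[(1+\tfrac75i\xi)S_\eta\big]=d+\tfrac{31}{45}\xi^2+c\mathcal R,\qquad 
\mathcal R=\frac{\eta d+(\frac75d-\eta+\frac{14}5\eta^2)\xi^2+\frac75\xi^4}{d^2+(2d+4\eta^2)\xi^2+\xi^4}.$$

If $|q|=1/3$, put $\xi^2=\eta^2t$. Then
$$\mathcal R=\frac{72+5t+1.4t^2}{64+20t+t^2}>0.69,$$
since $0.71t^2-8.8t+27.84$ has negative discriminant. Hence $d+c\mathcal R>8/81+0.966>1.064$.

If $|q|\ge1$, comparing coefficients gives $\mathcal R\ge\eta/d$. Since $d\ge80/81$, we get $d+c\mathcal R>1.1$.

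So if $z\neq0$, the left side of the paired equation is strictly greater than
$$1.064\|z\|_2^2+\tfrac{31}{45}\|z_x\|_2^2.\tag{14}$$

On the right side, a term $-v^j$ of $h$, with $j=3$ or $5$, contributes
$$-\Big(1-\tfrac75\eta\,\tfrac{j-1}{j+1}\Big)\iint e^{-(j-1)\eta x}z^{j+1}\le0 .$$
For the linear term, we have the pointwise inequality
$$|z^2-1.4zz_x|\le1.064z^2-0.982zz_x+\tfrac{31}{45}z_x^2 ,$$
which holds because $0.418^2<4(0.064)\frac{31}{45}$ and $2.382^2<4(2.064)\frac{31}{45}$.

Since $|\chi|=1$ and $\iint zz_x=0$, the right side is at most (14). Hence $z=0$. Together with (c) and $c_{\rm lin}(1/3)>1.5$, this proves (d). ∎

## References

[AGJ] J. Alexander, R. Gardner, C. Jones, A topological invariant arising in the stability analysis of travelling waves, *J. Reine Angew. Math.* 410 (1990).

[AY] J. C. Alexander, J. A. Yorke, Global bifurcations of periodic orbits, *Amer. J. Math.* 100 (1978).

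[Ax] J. Ax, On Schanuel's conjectures, *Ann. of Math.* 93 (1971).

[BKMR] Z. Balanov, W. Krawcewicz, A. Mitra, D. Rachinskii, Equivariant global Hopf bifurcation in abstract nonlinear parabolic equations, arXiv:2311.13136.

[EGKW] L. Erbe, K. Gęba, W. Krawcewicz, J. Wu, $S^1$-degree and global Hopf bifurcation theory of functional differential equations, *J. Differential Equations* 98 (1992).

[GH] R. Goh, B. Hosek, Oblique and checkerboard patterns in the quenched Cahn–Hilliard model, arXiv:2302.04642.

[GS] R. Goh, A. Scheel, Hopf bifurcation from fronts in the Cahn–Hilliard equation, *Arch. Ration. Mech. Anal.* 217 (2015); arXiv:1407.2638.

[GoS] I. Gohberg, E. Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouché, *Math. USSR-Sb.* 13 (1971).

[KW] W. Krawcewicz, J. Wu, *Theory of Degrees with Applications to Bifurcations and Differential Equations*, Wiley, 1997.

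[MS] R. Monteiro, A. Scheel, Phase separation patterns from directional quenching, arXiv:1609.05760.

[S] A. Scheel, Spinodal decomposition and coarsening fronts in the Cahn–Hilliard equation, *J. Dynam. Differential Equations* 29 (2017).

[SS] B. Sandstede, A. Scheel, Absolute and convective instabilities of waves on unbounded and large bounded domains, *Physica D* 145 (2000).
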